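\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pn}{\mathcal{P}_n}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Exact constructions from equal areas]{Exact constructions in the planar $n$-well problem: A proof by equal areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the necessary and sufficient conditions of Cesana, Della Porta, R\"uland, Zillinger and Zwicknagl for stress-free ``Conti-type'' deformations between two concentric regular $n$-gons. A non-trivial deformation of this type exists exactly when the $2n$ triangles of the construction have the same area. Writing these areas in two ways yields the angle condition and the ratio of the radii. We also treat nested layers, where we find an exceptional stress-free family, and the limit $n\to\infty$.
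\end{abstract}

\maketitle

\section{Introduction}

This note revisits the characterisation, due to Cesana, Della Porta, R\"uland, Zillinger and Zwicknagl \cite{CDRZZ}, of a class of symmetric stress-free microstructures in planar non-linear elasticity. We recall the models in which they arise, and then describe the result and the idea of our proof.

\subsection{Elastic crystals and nematic elastomers}

In the theory of Ball and James \cite{BJ}, a deformation of a planar shape-memory alloy is stress-free if its gradient lies almost everywhere in the austenite well $SO(2)$ or in the martensite wells
\[
K(U,G):=\bigcup_{P\in G}SO(2)\,PUP^T .
\]
Here $U\in\R^{2\times2}$ describes the transformation, and the finite group $G\subset O(2)$ is the point group. Planar nematic elastomers lead to the same set with $G=O(2)$. One would like to know when martensite can be embedded in austenite with no elastic energy and finitely many interfaces, since this suggests low hysteresis \cite{CKZ}.

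\subsection{Main results}

The deformations in question go back to Conti \cite{C}; see also \cite{MS,Pompe}. They are the identity outside a regular $n$-gon, a rotation inside a smaller concentric one, and affine on $2n$ triangles in between. Conti, Klar and Zwicknagl \cite{CKZ} used them for the square-to-oblique and hexagonal-to-oblique transformations. The main theorem of \cite{CDRZZ}, Propositions 2.3 and 2.5 there, determines for every $n$ the geometries and wells for which they are stress-free. In that proof the ratio of the radii solves a quartic equation. Three roots are excluded in an appendix, one of them by a numerical plot and an asymptotic expansion. Existence is shown separately, by verifying four families of rank-one connections and integrating a curl-free field.

Our proof (Propositions \ref{prop:nec} and \ref{prop:suff}) consists of the following observations.
\begin{itemize}
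\item The only candidate is the affine interpolation of the vertex values. It is continuous, so no compatibility condition has to be checked.
\item Its gradients have equal norms only if the triangles have \emph{equal areas}, unless it is the identity. If the areas are equal, the gradients are related by a dihedral group.
\item The sine formula for the areas gives the angle condition. The formula ``base times height'' gives a \emph{quadratic} equation for the ratio of the radii.
\end{itemize}
We also obtain short proofs of the results of \cite{CDRZZ} on nested layers and on the limit $n\to\infty$. The first of these needs a correction: for odd $n$, two non-trivial configurations can be iterated without stress. We do not discuss the linearised or the three-dimensional problem.

Several ingredients are not new. The observation that two sides of each triangle are eigenvectors of the rotated gradient, and the resulting triangular matrix, are taken from \cite{CKZ,CDRZZ}. A parametrisation by simple shears also appears there. For $n=4$, Ostrovski \cite{O} studies a different family of such maps as dynamical systems; he defines them by their vertex values and notes that they are shears on the outer triangles. What we add is the equal-area criterion and its use in both directions of the theorem. No result from these papers is used below.

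\subsection{Organisation of the article}

Section \ref{sec:main} contains the statement and proof of the necessary and sufficient conditions. In Section \ref{sec:further} we count the wells, discuss the uniqueness of the point group, iterate the construction and let $n\to\infty$.

\section{The construction in a regular $n$-gon}
\label{sec:main}

\subsection{Set-up and problem formulation}

We identify $\R^2$ with $\C$ and write $Q(\beta)$ for the rotation by the angle $\beta$. Further, $(b\otimes c)x=(c\cdot x)b$ and $|F|^2=\tr(F^TF)$. We scale the outer radius to $1$, so that $r$ below is the ratio $r_I/r_E$ of \cite{CDRZZ}.

\begin{defi}
Let $n\ge3$ and $\alpha,r\in(0,1)$, and set
\[
\theta=\frac\pi n,\qquad \omega=e^{2i\theta},\qquad s=2\theta\alpha,\qquad t=2\theta(1-\alpha),\qquad \delta=\theta-s=t-\theta .
\]
Let $\Omega^E$ and $\Omega^I$ be the closed regular polygons with vertices
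\[
E_j=\omega^{j-1},\qquad I_j=re^{is}\omega^{j-1}\qquad (j\in\Z/n\Z).
\]
If $\Omega^I\subset\inte\Omega^E$, we call $\Omega_n:=(\inte\Omega^E)\setminus\Omega^I$ an \emph{$n$-gon configuration}. Its \emph{inner triangles} $T_{2j-1}$ have vertices $E_j,I_j,I_{j-1}$, and its \emph{outer triangles} $T_{2j}$ have vertices $I_j,E_j,E_{j+1}$. Thus $T_{j+2}=\omega T_j$.
\end{defi}

The edges $I_0I_1$ and $E_1E_2$ have outer normals $e^{-i\delta}$ and $e^{i\theta}$. The signed heights of $T_1$ and $T_2$ over these bases are therefore
\[
h_1=\cos\delta-r\cos\theta,\qquad h_2=\cos\theta-r\cos\delta .
\]
Since $|\delta|<\theta$, we always have $h_1>0$, while $h_2>0$ is the condition $\Omega^I\subset\inte\Omega^E$. In that case the triangles tile $\Omega_n$. Indeed, the polar angle increases along the closed path $E_1I_1E_2I_2\dots$; the outer triangles fill the region between this path and $\partial\Omega^E$, and the inner ones the region between it and $\partial\Omega^I$.

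\medskip
\noindent\textbf{Problem.} Given $\Omega_n$, find $u\in W^{1,\infty}_{loc}(\R^2;\R^2)$ such that
\begin{enumerate}[label=(\roman*)]
\item $u$ is affine on each $T_j$;
\item $u(x)=x$ outside $\Omega^E$;
\item $\nabla u\in K(U,G)$ a.e.\ in $\Omega_n$, for some $U\in\R^{2\times2}$ and some finite group $G\subset O(2)$;
\item $u(x)=R_*x$ in $\Omega^I$, where $R_*=Q(2\delta)=Q\bigl(\frac{2\pi}{n}(1-2\alpha)\bigr)$.
\end{enumerate}

\medskip
Put
\[
p=I_1-E_1,\qquad q=I_0-E_1,\qquad a=|q|/|p|,
\]
and let $\phi$ be the angle of $T_1$ at $E_1$. In counterclockwise order, the sides of $T_1$ leaving $E_1$ are $p,q$, and the sides of $T_2$ leaving $I_1$ are $-p,-\omega q$. Hence the angle of $T_2$ at $I_1$ is $\phi+2\theta$, and
\begin{equation}\label{eq:range}
0<\phi<\phi+2\theta<\pi .
\end{equation}
Let $e=p/|p|$ and $e^\perp=ie$; these are the vectors $e_{11},e_{11}^\perp$ of \cite{CDRZZ}. In the basis $(e,e^\perp)$ define
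\[
V(\psi)=\begin{pmatrix}a&(a^{-1}-a)\cot\psi\\0&a^{-1}\end{pmatrix},\qquad
P_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Thus $V(\psi)$ has the eigenvectors $e$ and $e^{i\psi}e$, with eigenvalues $a$ and $a^{-1}$. Finally, let $\phi_n=\pi-2\theta$ be the interior angle of the $n$-gon, and set
\[
U(a)=V(\phi_n/2),\qquad
\Pn=\{Q(2j\theta),\ Q(2j\theta)P_0:\ 0\le j<n\},\qquad
K_n(a)=K(U(a),\Pn).
\]
The matrix $U(a)$ and the dihedral group $\Pn$ are those of \cite{CDRZZ}.

\subsection{Areas and gradients}

\begin{lem}\label{lem:area}
For an $n$-gon configuration, the $2n$ triangles have the same area if and only if
\begin{equation}\label{eq:phi}
\phi=\phi_n/2,
\end{equation}
and also if and only if
\begin{equation}\label{eq:r}
r=\frac{\cos\delta-\sqrt{\sin s\,\sin t}}{\cos\theta}.
\end{equation}
In this case
\begin{equation}\label{eq:a}
a=\sqrt{\frac{\sin t}{\sin s}} .
\end{equation}
For every $\alpha\in(0,1)$, the value \eqref{eq:r} defines an $n$-gon configuration.
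\end{lem}

\begin{proof}
We compute each area in two ways:
\begin{equation}\label{eq:areas}
2|T_1|=|p||q|\sin\phi=2rh_1\sin\theta,\qquad
2|T_2|=|p||q|\sin(\phi+2\theta)=2h_2\sin\theta .
\end{equation}
By \eqref{eq:range}, the two sines agree exactly when $\phi+(\phi+2\theta)=\pi$, which is \eqref{eq:phi}. The right-hand sides agree exactly when $rh_1=h_2$, that is,
\begin{equation}\label{eq:quad}
(1+r^2)\cos\theta=2r\cos\delta .
\end{equation}
As $\cos^2\delta-\cos^2\theta=\sin s\sin t>0$, this quadratic has two distinct positive roots with product $1$. The one in $(0,1)$ is \eqref{eq:r}, and it defines a configuration because $h_2=rh_1>0$.

By \eqref{eq:quad} and $\delta=\theta-s$,
\[
|p|^2=1+r^2-2r\cos s=2r\,\frac{\cos(\theta-s)-\cos\theta\cos s}{\cos\theta}=2r\tan\theta\,\sin s .
\]
In the same way $|q|^2=1+r^2-2r\cos t=2r\tan\theta\,\sin t$. This gives \eqref{eq:a}.
\end{proof}

\begin{lem}\label{lem:grad}
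Exactly one map $u\in W^{1,\infty}_{loc}(\R^2;\R^2)$ satisfies \textup{(i)}, \textup{(ii)} and \textup{(iv)}. For some $R\in SO(2)$, its gradients $F_j=\nabla u|_{T_j}$ obey
\begin{equation}\label{eq:grad}
RF_1=V(\phi),\qquad RF_2=V(\phi+2\theta),\qquad F_{j+2}=Q(2\theta)F_jQ(2\theta)^T .
\end{equation}
If \eqref{eq:phi} holds, then
\begin{equation}\label{eq:orbit}
\{RF_1,\dots,RF_{2n}\}=\{PU(a)P^T:\ P\in\Pn\}.
\end{equation}
\end{lem}

\begin{proof}
Conditions (ii) and (iv) prescribe $u$ at all vertices, and (i) then determines it on the triangles. The resulting map is continuous, since affine maps that agree at the ends of an edge agree along it. Hence it is Lipschitz. By uniqueness $u(\omega z)=\omega u(z)$, which is the last identity in \eqref{eq:grad}.

We have $I_1=re^{is}$, $I_0=re^{-it}$ and $2\delta=t-s$. Thus $u(I_1)=\overline{I_0}$ and $u(I_0)=\overline{I_1}$, while $u(E_1)=E_1=1$. Consequently
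\[
F_1p=F_2p=\bar q,\qquad F_1q=\bar p,\qquad F_2(\omega q)=\omega\bar p .
\]
Let $R$ be multiplication by $pq/|pq|$, so that $R\bar q=ap$ and $R\bar p=a^{-1}q$. Then $RF_1$ has the eigenvectors $p,q$ and $RF_2$ has the eigenvectors $p,\omega q$, in both cases with eigenvalues $a,a^{-1}$. This proves \eqref{eq:grad}.

Under \eqref{eq:phi} we have $\cot(\phi+2\theta)=-\cot\phi$, so $RF_1=U(a)$ and $RF_2=P_0U(a)P_0$. Conjugating by the powers of $Q(2\theta)$, which commute with $R$, gives \eqref{eq:orbit}.
\end{proof}

\subsection{Necessary condition}

\begin{prop}\label{prop:nec}
Let $\alpha\ne\frac12$, and let $u$ satisfy \textup{(i)--(iv)} for some $U$ and $G$. Then all triangles have the same area, and \eqref{eq:phi}, \eqref{eq:r} and \eqref{eq:a} hold. The wells met by $\nabla u$ in $\Omega_n$ are exactly those of $K_n(a)$, and
\[
K_n(a)\subset K(U,G)=K(U(a),G).
\]
\end{prop}

\begin{proof}
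All matrices in $K(U,G)$ have the same norm, so $|V(\phi)|=|V(\phi+2\theta)|$ by \eqref{eq:grad}. Now
\[
|V(\psi)|^2=2+\frac{(a-a^{-1})^2}{\sin^2\psi},
\]
and $a\neq1$ because $|q|^2-|p|^2=2r(\cos s-\cos t)\neq0$. Hence $\sin\phi=\sin(\phi+2\theta)$, and the areas in \eqref{eq:areas} are equal. Lemma \ref{lem:area} gives the three formulas, and \eqref{eq:orbit} identifies the wells. In particular $U(a)\in K(U,G)$. Since the wells of $K(U,G)$ form a single orbit under $G$, it follows that $K(U,G)=K(U(a),G)$.
\end{proof}

\begin{rmk}
Two points are implicit in \cite[Proposition 2.3]{CDRZZ}.
\begin{enumerate}[label=(\alph*)]
\item The value $\alpha=\frac12$ has to be excluded, since then the identity solves the problem for every configuration.
\item Condition (iii) survives if $G$ is enlarged, or if $U$ is replaced by another element of $K(U,G)$. The necessity of $U(a)$ and $\Pn$ is therefore a statement about the wells, as above. Corollary \ref{cor:group} shows to what extent the wells determine the group itself.
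\end{enumerate}
The definition in \cite{CDRZZ} also admits $\alpha=1$. The same argument then leads to \eqref{eq:quad} with $\delta=-\theta$, hence to $r=1$, so there is no solution.
\end{rmk}

\subsection{Sufficient condition}

\begin{prop}\label{prop:suff}
Let $\alpha\in(0,1)$, and let $r$ and $a$ be given by \eqref{eq:r} and \eqref{eq:a}. Then there is a unique $u$ satisfying \textup{(i)--(iv)} with $U=U(a)$ and $G=\Pn$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:area}, $\Omega_n$ is a configuration, \eqref{eq:phi} holds, and $|q|/|p|$ has the value \eqref{eq:a}. The map of Lemma \ref{lem:grad} then satisfies (iii) by \eqref{eq:orbit}.
\end{proof}

This completes the proof of the main theorem of \cite{CDRZZ}.

\section{Wells, layers and the nematic limit}
\label{sec:further}

From now on $r$ is given by \eqref{eq:r}, and $u$ is the map of Proposition \ref{prop:suff}.

\subsection{Remarks on the wells and the point group}

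Consider the simple shears
\[
S(\beta)=\Id-\gamma\,(ie^{i\beta})\otimes e^{i\beta},\qquad
\gamma:=\frac{2\sin\delta}{h_1}=\frac{2r\sin\delta}{h_2}=\frac{2\sin\delta}{\sqrt{\sin s\sin t}} .
\]
On $T_2$, the map $u$ fixes the base and moves the apex $I_1$ by $2r\sin\delta\; ie^{i\theta}$. On $T_1$, the map $R_*^Tu$ fixes the base and moves the apex $E_1$ by $-2\sin\delta\; ie^{-i\delta}$. These apices lie at distance $h_2$ inside and $h_1$ outside their respective bases, so
\begin{equation}\label{eq:shear}
F_2=S(\theta),\qquad F_1=R_*S(-\delta)=R_*S(s-\theta).
\end{equation}

Let $\alpha\ne\frac12$, so that $\gamma\neq0$. The axis of largest stretch of the well $SO(2)S(\beta)$ has the angle $\beta+\mathrm{const}$ modulo $\pi$. Hence two such wells coincide exactly when their parameters differ by a multiple of $\pi$. By \eqref{eq:grad}, \eqref{eq:orbit} and \eqref{eq:shear},
\begin{equation}\label{eq:wells}
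K_n(a)=\bigcup_{\beta\in\theta+\{0,s\}+\Lambda}SO(2)S(\beta),\qquad
\Lambda:=2\theta\Z+\pi\Z=\begin{cases}2\theta\Z,&n\text{ even},\\ \theta\Z,&n\text{ odd}.\end{cases}
\end{equation}
As $s=2\theta\alpha$, we have $s\notin\Lambda$. Moreover, $2s\in\Lambda$ if and only if
\begin{equation}\label{eq:exc}
n\text{ is odd and }\alpha\in\{\tfrac14,\tfrac34\}.
\end{equation}

\begin{cor}\label{cor:group}
Let $\alpha\neq\frac12$. Then $K_n(a)$ has $n$ wells for even $n$, and $2n$ wells for odd $n$. If $K(U,G)=K_n(a)$ and \eqref{eq:exc} fails, then $G\cup(-G)=\Pn\cup(-\Pn)$. If \eqref{eq:exc} holds, the cyclic group generated by $Q(\theta/2)$ also produces $K_n(a)$.
\end{cor}

\begin{proof}
The count and the last claim can be read off from \eqref{eq:wells}. The axes of the wells form a finite subset $X$ of the circle $\R/\pi\Z$, on which $O(2)$ acts by isometries with kernel $\{\pm\Id\}$. If $2s\notin\Lambda$, the gaps of $X$ alternate between two different lengths. No non-trivial symmetry of $X$ then fixes one of its points, so a transitive group of symmetries of $X$ contains all of them. Both $G$ and $\Pn$ act transitively on $X$, and hence they agree up to signs.
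\end{proof}

\subsection{Iteration of layers}

Let $\lambda=re^{is}$, so that $\Omega^I=\lambda\Omega^E$. For $N\geq1$ define
\[
v^N(z)=R_*^k\lambda^ku(\lambda^{-k}z)\quad\text{on the layer }\lambda^k(\Omega^E\setminus\Omega^I),\qquad 0\le k<N .
\]
Set $v^N(z)=z$ outside $\Omega^E$ and $v^N(z)=R_*^Nz$ in $\lambda^N\Omega^E$. The pieces match on the boundaries of the layers, so $v^N$ is Lipschitz. The base of each triangle is an edge of some polygon $\lambda^m\Omega^E$, with outer normal $e^{i\beta}$. By \eqref{eq:shear}, on that triangle
\begin{equation}\label{eq:layers}
\nabla v^N=R_*^mS(\beta),\qquad \beta\in\theta+ms+2\theta\Z .
\end{equation}

\begin{prop}\label{prop:iter}
Let $\alpha\ne\frac12$ and $N\ge2$. On the outer triangles of the second layer, $\nabla v^N\in K_n(a)$. On its inner triangles this is true if and only if \eqref{eq:exc} holds, and then it is true in all layers.
\end{prop}

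\begin{proof}
By \eqref{eq:wells}, the matrix \eqref{eq:layers} lies in $K_n(a)$ exactly when $ms\in\{0,s\}+\Lambda$. The outer triangles of the second layer have $m=1$, and the inner ones have $m=2$. Since $s\notin\Lambda$, the condition for $m=2$ reads $2s\in\Lambda$. This implies the condition for every $m$.
\end{proof}

\begin{rmk}
Proposition 2.8 in the April 2019 version of \cite{CDRZZ} asserts that iteration fails for all $\alpha\ne\frac12$. Its proof omits the rotations by $\pm\pi/2$ among those which conjugate $\mathrm{diag}(1,-1)$ to $\pm\mathrm{diag}(1,-1)$, and so misses \eqref{eq:exc}. For example, $n=3$ and $\alpha=\frac14$ give $r=\sqrt3-\sqrt2$ and $\gamma=\sqrt2$. The resulting tripole star is stress-free with any number of layers, and uses only the six wells $SO(2)S(j\pi/6)$. The conclusions of \cite{CDRZZ} for $\alpha$ near $\frac12$ are unaffected.
\end{rmk}

\subsection{The limit $n\to\infty$}

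Fix $\alpha\in(0,1)$. Let $N_n$ be the least integer with $r^{N_n}\le\frac12$, and put $v_n=v^{N_n+1}$. Up to a constant rotation of the image, the next statement is \cite[Proposition 2.9 and Corollary 2.11]{CDRZZ}.

\begin{prop}
Let $\gamma_\infty=(1-2\alpha)/\sqrt{\alpha(1-\alpha)}$ and $\varrho(z)=\min\{1,\max\{|z|,\frac12\}\}$. Then $v_n$ converges uniformly, and in $W^{1,\kappa}_{loc}$ for every $1\le\kappa<\infty$, to the logarithmic spiral map
\[
v(z)=z\,e^{-i\gamma_\infty\log\varrho(z)} .
\]
For $\frac12<|z|<1$, the matrix $\nabla v(z)$ has determinant $1$ and singular values $\bigl(\frac{1-\alpha}{\alpha}\bigr)^{\pm1/2}$.
\end{prop}

\begin{proof}
By \eqref{eq:r}, $r=1-2\theta\sqrt{\alpha(1-\alpha)}+O(\theta^2)$. Therefore $\gamma\to\gamma_\infty$, $2\delta/\log r\to-\gamma_\infty$ and $r^{N_n}\to\frac12$, and all triangles have diameter $O(\theta)$.

Almost every $z$ with $\frac12<|z|<1$ lies inside a triangle for all large $n$. The parameters of this triangle in \eqref{eq:layers} satisfy $r^m\to|z|$ and $e^{i\beta}\to z/|z|$. Since $R_*^m=Q\bigl(\frac{2\delta}{\log r}\log r^m\bigr)$, we obtain
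\[
\nabla v_n(z)\to Q(-\gamma_\infty\log|z|)\Bigl(\Id-\gamma_\infty\frac{iz}{|z|}\otimes\frac{z}{|z|}\Bigr)=\nabla v(z).
\]
For $|z|<\frac12$ and large $n$, likewise $\nabla v_n(z)=R_*^{N_n+1}\to Q(-\gamma_\infty\log\frac12)=\nabla v(z)$. The gradients are uniformly bounded, and $v_n=v$ for $|z|\geq1$. Dominated convergence and the inequalities of Poincar\'e and Morrey give the claimed convergence. Finally, in the annulus $\det\nabla v=1$ and $|\nabla v|^2=2+\gamma_\infty^2=\frac{1-\alpha}{\alpha}+\frac{\alpha}{1-\alpha}$, which determines the singular values.
\end{proof}

\begin{thebibliography}{CDRZZ20}

\bibitem[BJ87]{BJ}
J.~M. Ball and R.~D. James.
Fine phase mixtures as minimizers of energy.
\emph{Arch. Ration. Mech. Anal.} 100 (1987), 13--52.

\bibitem[CDRZZ20]{CDRZZ}
P.~Cesana, F.~Della Porta, A.~R\"uland, C.~Zillinger and B.~Zwicknagl.
Exact constructions in the (non-linear) planar theory of elasticity: From elastic crystals to nematic elastomers.
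\emph{Arch. Ration. Mech. Anal.} 237 (2020), 383--445.
Statements and their numbers refer to arXiv:1904.08820, April 2019.

\bibitem[Con08]{C}
S.~Conti.
Quasiconvex functions incorporating volumetric constraints are rank-one convex.
\emph{J. Math. Pures Appl.} 90 (2008), 15--30.

\bibitem[CKZ17]{CKZ}
S.~Conti, M.~Klar and B.~Zwicknagl.
Piecewise affine stress-free martensitic inclusions in planar nonlinear elasticity.
\emph{Proc. R. Soc. A} 473 (2017), 20170235.

\bibitem[M\v S99]{MS}
S.~M\"uller and V.~\v Sver\'ak.
Convex integration with constraints and applications to phase transitions and partial differential equations.
\emph{J. Eur. Math. Soc.} 1 (1999), 393--422.

\bibitem[Ost13]{O}
G.~Ostrovski.
Dynamics of a continuous piecewise affine map of the square.
arXiv:1305.4282, 2013.

\bibitem[Pom10]{Pompe}
W.~Pompe.
Explicit construction of piecewise affine mappings with constraints.
\emph{Bull. Pol. Acad. Sci. Math.} 58 (2010), 209--220.

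\end{thebibliography}

\end{document}
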